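\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Soundararajan's conjecture on average]{The number of imaginary quadratic fields with class number up to $H$ and exactly divisible by $2^\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F(h)$ be the number of imaginary quadratic fields with class number $h$, and let $2^\lambda\|h$. Soundararajan conjectured an order of magnitude for $\F(h)$, which grows from $h/\log h$ at $\lambda=0$ to $h\log h$ at $\lambda=2\log\log h$ and then levels off. We prove this conjecture on average over $h$, uniformly for $\lambda\le 2.16\log\log h$. The proof uses the recently announced zero-free half-plane for Dedekind zeta functions.
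\end{abstract}

\maketitle

\section{Introduction}

Let $h(d)$ be the class number of the imaginary quadratic field of discriminant $d$, and let $\F(h)$ be the number of these fields with $h(d)=h$. Soundararajan \cite{So} showed that $\sum_{h\le H}\F(h)\sim 3\zeta(2)H^2/\zeta(3)$, and conjectured that
$$\frac{h}{\log h}\ll \F(h)\ll h\log h.$$
His heuristic, based on genus theory, says where $\F(h)$ should lie between these extremes: if $2^\lambda\|h$, then
\begin{equation}\label{Conj}
\F(h)\asymp \frac{h}{\log h}\sum_{j=0}^{\lambda}\frac{(2\log\log h)^j}{j!}.
\end{equation}
The odd primes dividing $h$ should contribute a further factor, which is bounded on average; see Holmin, Jones, Kurlberg, McLeman and Petersen \cite{HJKMP}. For $\lambda=0$, those authors proved an averaged form of \eqref{Conj} under GRH, and Lamzouri \cite{La} proved it unconditionally:
$$\sum_{h\le H,\ h\text{ odd}}\F(h)\sim\frac{15}{4}\cdot\frac{H^2}{\log H}.$$

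We establish the averaged conjecture over the whole range in which the right side of \eqref{Conj} grows, and beyond it. We use the following statement.

\medskip
\noindent(Z) \emph{There is an absolute constant $\delta_0>0$ such that no Dedekind zeta function has a zero with real part greater than $1-\delta_0$.}
\medskip

\noindent Following the work of OpenAI \cite{Op} on Dirichlet $L$-functions, (Z) has been announced with $\delta_0=1/32$ by Cureton and Thorner \cite[Theorem 1.1]{CT}; see also \cite{FSW, Liu}. These are recent preprints, whose proofs we have not checked. The reader may prefer to regard our results as conditional on (Z), which is a weak form of GRH. It enters only through Lemma \ref{Cheb}.

\begin{thm}\label{Main}
Fix $\kappa<3/\log 4=2.164\ldots$. For large $H$, and uniformly for integers $0\le\lambda\le\kappa\log\log H$, we have
$$\sum_{\substack{h\le H\\ 2^\lambda\|h}}\F(h)\asymp\frac{H}{2^\lambda}\cdot\frac{H}{\log H}\sum_{j=0}^{\lambda}\frac{(2\log\log H)^j}{j!}.$$
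\end{thm}

Taking $\lambda=\lceil 2\log\log H\rceil$ shows that the upper end of Soundararajan's range is attained. Genus theory alone gives this with a loss of $\sqrt{\log\log h}$.

\begin{cor}
There are infinitely many $h$ with $\F(h)\gg h\log h$.
\end{cor}

The conjecture for individual $h$ remains open. We deduce Theorem \ref{Main} from an estimate for moments of $L(1,\chi_d)$. Here and below, $d$ runs over negative fundamental discriminants.

\begin{thm}\label{Moments}
Fix $\kappa<3/\log4$ and a real number $A$. For large $X$, and uniformly for $0\le\lambda\le\kappa\log\log X$, we have
$$\sum_{\substack{|d|\le X\\ 2^\lambda\|h(d)}}L(1,\chi_d)^A\asymp \mathcal M_\lambda(X):=\frac{X}{2^\lambda\log X}\sum_{j=0}^\lambda\frac{(2\log\log X)^j}{j!}.$$
\end{thm}

If $d$ has $k$ prime factors then $2^{k-1}\mid h(d)$. For $\lambda\le(1-\varepsilon)\log\log X$, this and the theory of the $4$-rank \cite{Ge,FK} are essentially all that is needed. For larger $\lambda$, one must show that a further factor $2^j$ occurs with probability about $2^{-j}$, for $j$ as large as a multiple of $\log\log X$. Smith \cite{Sm} proved the Cohen--Lenstra--Gerth law for $2$-class groups, which treats fixed $j$, but his error term saves less than any power of $\log\log X$. At $\lambda=2\log\log X$ the main term above is only $X(\log X)^{-0.386\ldots}$. We control the exceptional discriminants to within $X(\log X)^{-1/2+\varepsilon}$.

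We write the $2$-class group as the cokernel of a matrix of Fox derivatives, in the manner of Koch \cite{Ko} and Morishita \cite{Mo}, and study its binary digits. The idea of comparing class groups over a cube of discriminants is Smith's. We reach the cubes by the Cauchy--Schwarz inequality, and obtain cancellation from Poitou--Tate duality with randomly chosen inertia groups. This lets almost every prime factor of $d$ pay for one digit. The discriminants whose R\'edei matrix has a common left and right kernel vector are too numerous to discard, and they require a further reciprocity law (Lemma \ref{Recip}). That such self-pairings can be reached by a higher reciprocity law was discovered by Koymans and Pagano \cite{KP}, in their work on the negative Pell equation.

\section{Preliminary results}

Throughout, $\LL=\log\log X$, and $\nu$ is the $2$-adic valuation.

\subsection{Primes and boxes}

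\begin{lem}\label{Cheb}
There is an absolute $\delta>0$ with the following property. Let $E/\Q$ be Galois of degree $D$, and unramified at the primes not dividing $N$. The number of primes up to $x$ with Frobenius in a conjugacy class $C$ is
$$\frac{|C|}{D}\operatorname{Li}(x)+O\big(Dx^{1-\delta}\log(2DN)\big).$$
\end{lem}

\begin{proof}
Insert (Z) in place of GRH in the explicit formula of Lagarias and Odlyzko \cite{LO}; see also \cite{FSW}. Then use the bound $\log|\operatorname{disc}E|\le D\log(DN)$ from \cite[Proposition 6]{Se}.
\end{proof}

Put $\mathcal W(d)=\exp\big(A\sum_{p\le\LL^2}\chi_d(p)/p\big)$.

\begin{lem}\label{Euler}
We have $L(1,\chi_d)^{\pm1}\ll\LL$ for all $|d|\le X$, and $L(1,\chi_d)^A\asymp\mathcal W(d)$ for all but $O(X/\log^3X)$ of them.
\end{lem}

\begin{proof}
Lemma \ref{Cheb} gives $\log L(1,\chi_d)=\sum_{p\le(\log X)^{1/\delta}}\chi_d(p)/p+O(1)$, whence the first claim. By the P\'olya--Vinogradov inequality, the part of this sum with $p>\LL^2$ has $2n$-th moment $O(n/\LL^2)^n$ when $n=\lfloor\LL\rfloor$. This gives the second claim.
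\end{proof}

Let $\pi_k(X)$ count the $|d|\le X$ with $k$ prime factors. We shall use the classical estimates (see \cite{Te})
\begin{equation}\label{Sathe}
\pi_k(X)\asymp\frac{X}{\log X}\frac{\LL^{k-1}}{(k-1)!}\quad(1\le k\le3\LL),
\end{equation}
\begin{equation}\label{Mult}
\sum_{n\le X}\prod_{p\mid n}g(p)\ll\frac{X}{\log X}\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big)\quad(0\le g\le 1).
\end{equation}

Each $d$ is a product of prime discriminants $q^*$, and we call $q$ \emph{negative} if $q^*<0$. Let $Y=\exp(\LL^7)$, and cut $(Y,\infty)$ into intervals whose endpoints have ratio $1+(\log X)^{-4}$. A \emph{pool} is the set of primes in one such interval and in one class modulo $4$. A \emph{box} is a set of negative discriminants
$$\B=\{q_0^*\cdots q_{k-1}^*:\ q_i\in\PP_i\}.$$
Here each $\PP_i$ is either a single prime $q\le Y$ with a specified $q^*$, in which case $i$ is \emph{small}, or a pool, in which case $i$ is \emph{large}. The small primes are distinct, and the pools lie in distinct intervals. We require that there is at least one pool, that $k\le10\LL$, and that the product of the small $|q^*|$ and the left endpoints is at most $X$.

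The boxes are disjoint and lie in $[-2X,0]$. They contain all but $O(X/\log^3X)$ of the $|d|\le X$, since an omitted $d$ is $Y$-smooth, or has more than $10\LL$ prime factors, or has two in one interval.

Choose $d$ uniformly in $\B$. Consider the symbols $\chi_{q_i^*}(q_j)$ with $i<j$ both large, and the symbols $\chi_{q_i^*}(p)$ with $i$ large and $p$ either a small prime of $\B$ or at most $\LL^2$. Choosing the primes one at a time and using Lemma \ref{Cheb}, we see that
\begin{equation}\label{Indep}
\text{these symbols are independent uniform signs,}
\end{equation}
up to an error $O(\exp(-\LL^6))$ in total variation. This error is negligible everywhere below, and we omit it.

If $\B$ has a negative pool, we number the indices so that $\PP_0$ is one. Let $\Omega$ be the set of the other large indices, $k_-$ the number of negative indices in $\Omega$, and $k_s$ the number of small indices. For $i\in\Omega$, let $\ell(i)\ge3$ be the largest integer such that
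$$\log\min\PP_i\ge4^{\ell(i)}\LL^6.$$

\subsection{A matrix for the class group}

Fix a box with a negative pool, and let $\Sigma=\bigcup\PP_i$. Let $\G$ be the Galois group of the largest pro-$2$ extension of $\Q$ which is unramified at the primes outside $\Sigma$, and whose completions at each $q\in\Sigma$ lie in $\Q_q^{\rm ur}(\sqrt{q^*})$.

Let $F$ be the free pro-$2$ product of groups $\langle x_q\rangle$ of order $2$, for $q\in\Sigma$. Choose a place above each $q$, and map $x_q$ to the generator of its inertia group. The resulting map $F\to\G$ is onto, because the quadratic characters of $\G$ are generated by the $\chi_{q^*}$. Let $y_q\in F$ lift a Frobenius element at the chosen place, and let $y_\infty\in F$ lift a complex conjugation.

\begin{lem}\label{Pres}
A homomorphism $\rho$ from $F$ to a finite $2$-group $\Pi$ factors through $\G$ if and only if $\rho(x_q)$ commutes with $\rho(y_q)$ for every $q\in\Sigma$.
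\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, take a central subgroup $Z$ of order $2$. By induction, $\rho$ modulo $Z$ is a Galois representation. It lifts locally at $q\in\Sigma$ by means of $\rho(x_q)$ and $\rho(y_q)$, and it has unramified lifts at the other primes. The obstruction in $\operatorname{Br}(\Q)[2]$ thus vanishes at all finite places, so there is a global lift. After twisting by a quadratic Dirichlet character, this agrees with the local lifts on inertia. It then factors through $\G$ and agrees with $\rho$ on each $x_q$.
\end{proof}

For a normalized $2$-cocycle $z:\G\times\G\to\FF$, Hilbert reciprocity reads
\begin{equation}\label{Hilbert}
\sum_{q^*\ne-4}\big(z(x_q,y_q)+z(y_q,x_q)\big)+\sum_{q^*<0}z(x_q,x_q)=z(y_\infty,y_\infty).
\end{equation}
Indeed, locally at $q$ the two expressions on the left are the coefficients of $\chi\cup u$ and $\chi\cup\chi$ in the class of $z$, where $\chi,u$ are the characters dual to $x_q,y_q$. These cup products are nontrivial exactly when $q^*\ne-4$ and when $q^*<0$, respectively.

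For $d\in\B$, let $D_j:F\to\Z_2$ be the continuous function with $D_j(gg')=D_j(g)+\chi_d(g)D_j(g')$ which is $1$ on $x_{q_j}$ and $0$ on the other generators. Put
$$M_{ij}=D_j(y_{q_i})\quad(i\ne j),\qquad M_{ii}=-\sum_{j\ne i}M_{ij},\qquad M_{\infty j}=D_j(y_\infty),$$
and let $M=(M_{ij})_{1\le i,j\le k-1}$. Vectors $w$ are given the coordinate $w_0=0$, and we write $(Mw)_i=\sum_jM_{ij}w_j$ also for $i=0,\infty$. The reduction $R$ of $M$ modulo $2$ is the R\'edei matrix: $(-1)^{R_{ij}}=\chi_{q_j^*}(q_i)$ for $i\ne j$. By the row sums and quadratic reciprocity, within a box $R$ also determines row and column $0$ modulo $2$.

\begin{lem}\label{Det}
We have $\nu(h(d))=k-1+\nu(\det M)$. Moreover, if $Mw$ is even then so is $(Mw)_0$.
\end{lem}

\begin{proof}
By class field theory, the characters of the $2$-class group correspond to the homomorphisms $\G\to(\Q_2/\Z_2)\rtimes\{\pm1\}$ which send $x_{q_j}$ to $(w_j,-1)$, with $w_0=0$, and kill the other generators. As $\sum_jD_j=(1-\chi_d)/2$, the relation at $q_i$ in Lemma \ref{Pres} is $2(Mw)_i=0$.

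It remains to show that the relation at $q_0$ follows from the others. If it did not, we could scale $w$ so that $2(Mw)_0=1/2$. We would get a representation of $\G$ modulo the centre $\langle1/2\rangle$. Since each $x_{q_j}$ and $y_\infty$ map to reflections, the cocycle of this central extension would have exactly one nonzero term in \eqref{Hilbert}, which is impossible.
\end{proof}

The matrix $M$ depends on our choices. We randomize them by replacing $x_v,y_v$ with $g_vx_vg_v^{-1},g_vy_vg_v^{-1}$, where the $g_v$ for $v\in\Sigma\cup\{\infty\}$ are independent Haar-random elements of $F$. The new $x_q$ again generate $F$ freely, and all of the above remains valid. \emph{From now on, expectations include this randomness.}

\subsection{A cancellation lemma}

Let $\Pi=I\rtimes\overline\Pi$ be a finite $2$-group with $I$ elementary abelian. Denote projection to $\overline\Pi$ by a bar, and let $I^*=\operatorname{Hom}(I,\FF)$. Let $S\subset\Sigma$ be a nonempty set of odd primes, and let $S'=S\cup\{\infty\}$. Suppose that $\Pi$ is generated by $a\in I$ and by elements $a_q$ $(q\in S)$ with $a_q^2=1$.

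Choose $p$ uniformly in $\PP\setminus S$, where $\PP$ is a pool of $\B$. Define $\rho:F\to\Pi$ by $x_q\mapsto a_q$ and $x_p\mapsto a$, killing the other generators.

\begin{lem}\label{Shift}
Let $\Xi:\Pi^{S'}\times\overline\Pi\to\{0,\pm1\}$. Let $z_v\in I$ $(v\in S')$ and $z\in\overline\Pi$ be central in $\Pi$. Let $\zeta$ be a word in letters $e_v$ $(v\in S')$, each occurring an even number of times. Suppose that whenever $\Xi((b_v),b)\ne0$:
\begin{enumerate}
\item $b_q$ commutes with $a_q$ for $q\in S$, and $b$ commutes with $a$;
\item $\Xi((z_vb_v),zb)=-\Xi((b_v),b)$;
\item the substitution $e_q\mapsto\bar a_q$, $e_\infty\mapsto\bar b_\infty$ sends $\zeta$ to $z$, and for the resulting action, every $I^*$-valued $1$-cocycle $\xi$ of the free group satisfies $\langle a,\xi(\zeta)\rangle=\sum_v\langle z_v,\xi(e_v)\rangle$.
\end{enumerate}
Then
$$\ex\,\Xi\big((\rho(y_v)),\bar\rho(y_p)\big)\ll\exp\big(O(|S|\log^2|\Pi|)\big)(\min\PP)^{-\delta/2}.$$
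\end{lem}

\begin{proof}
It suffices to show that a tuple in the support of $\Xi$ and its translate in (2) occur with the same probability, up to the stated error.

Put $a_p=a$. For $\mathbf h\in\Pi^{S'\cup\{p\}}$, let $\rho_{\mathbf h}$ send the original generator at $q\in S\cup\{p\}$ to $h_q^{-1}a_qh_q$, and kill the others. This map is onto, as $\Pi$ is a $2$-group. The events $(\rho(g_v))=\mathbf h$ and $(\rho_{\mathbf h}(g_v))=\mathbf h$ coincide, and on them $\rho=\rho_{\mathbf h}$. Hence $\mathbf h=(\rho(g_v))$ is uniformly distributed, independently of $p$.

Condition on $\bar h_v$ for $v\in S'$. This determines $\bar\rho$ and the $\bar\rho(y_v)$, independently of $p$. We may assume that $\bar\rho(y_v)=\bar b_v$ and $b_\infty^2=1$, since otherwise neither tuple occurs. By Lemma \ref{Pres}, $\bar\rho$ is then a representation of $G_\Q$ unramified outside $S'$.

For $v\in S'$, conjugate the original place above $v$ by a preimage of $\bar h_v$. At this place, $(a_v,b_v)$ (or $b_\infty$) defines a local lift of $\bar\rho$, and thus a class $\eta_v\in H^1(\Q_v,I)$. Choosing $\bar h_p$ amounts to choosing a random place above $p$. Let $y\in G_\Q$ be a Frobenius element there; we need $\bar\rho(y)=b$.

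By (1) and Lemma \ref{Pres}, each $\mathbf h$ producing our tuple gives a cocycle $\eta\in Z^1(G_\Q,I)$. It has class $\eta_v$ at $v\in S'$, sends a generator of tame inertia at $p$ to $a$, and is unramified elsewhere. Conversely, each such $\eta$ arises from $|I|\prod_{v\in S'}|H^0(\Q_v,I)|$ choices of $\mathbf h$. If there is one such $\eta$, they form a coset of a group which does not depend on $p$, $y$ or the $\eta_v$. So the conditional probability is either $0$ or a constant, and this constant is the same for both tuples.

Let $\mathcal H\subset H^1(G_\Q,I^*)$ be the group of classes orthogonal to the unramified classes at every prime outside $S$. By Poitou--Tate duality \cite[Theorem I.4.10]{Mi}, $\eta$ exists if and only if
\begin{equation}\label{PT}
\langle a,\xi(y)\rangle=\sum_{v\in S'}\operatorname{inv}_v(\eta_v\cup\xi)\qquad\text{for all }\xi\in\mathcal H.
\end{equation}
Substitute a generator of tame inertia for each $e_q$, and complex conjugation for $e_\infty$. Passing to the translated tuple adds to $\eta_q$ the unramified homomorphism with value $z_q$, and adds to $\eta_\infty$ the homomorphism with value $z_\infty$. The right side of \eqref{PT} therefore changes by $\sum_v\langle z_v,\xi(e_v)\rangle$. By (3), $y\mapsto\zeta y$ carries the conditions for one tuple to those for the other. Also, $\zeta$ fixes $\sqrt{-1}$.

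The cocycles $\xi$ factor through the maximal pro-$2$ quotient of $G_\Q$ unramified outside $S'\cup\{2\}$, which has $|S|+2$ generators. Together with $\bar\rho$ and $\sqrt{-1}$, they therefore cut out a field of degree $\exp(O(|S|\log^2|\Pi|))$. Lemma \ref{Cheb} for this field completes the proof.
\end{proof}

\section{Equidistribution of the digits of $M$}

Write $\theta\cdot M=\sum_{i,j\ge1}\theta_{ij}M_{ij}$.

\begin{pro}\label{Key}
Let $1\le m\le\LL$, let $M_0$ be an integer matrix, and let $\tau$ be a matrix over $\FF$. Let $i_1,\dots,i_n\in\Omega$ be distinct, with $\ell(i_l)\ge l$ for each $l$. Assume one of the following.
\begin{itemize}
\item[(A)] We have $n=m+2$, and $\tau_{ij}+\tau_{ji}$ sums to $1$ over the edges of the cycle $i_1i_2i_3$ (if $m=1$) or $i_1i_3i_2i_n$ (if $m\ge2$).
\item[(B)] We have $m\ge3$, $n=m+1$ and $\tau_{i_{n-1}i_n}=1$. Moreover $\tau\equiv\sum_{w\in\mathcal U}ww^t\pmod2$ for a set $\mathcal U$ of at most $\LL$ integer vectors. Each $w\in\mathcal U$ satisfies $M_0w\equiv0\pmod4$, and is even at all negative indices and at $i_1,\dots,i_{n-2}$.
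\end{itemize}
Then, for every positive integer $b$ composed of primes up to $\LL^2$,
$$\Big|\ex_{d\in\B}\ \chi_d(b)\,\one_{M\equiv M_0\ (2^m)}\,(-1)^{\tau\cdot(M-M_0)/2^m}\Big|\le\exp(-\LL^4).$$
\end{pro}

\subsection{Cubes}

Relabel $i_1,\dots,i_n$ as $1,\dots,n$, and put $T=\{1,\dots,n\}$. A \emph{cube} is a choice of two distinct primes in $\PP_l$ for each $l\in T$, and of one prime at every other index. Its $2^n$ vertices are elements of $\B$. For $V\subset T$, let $\Delta_V$ denote the alternating sum over the choices at the indices in $V$. Statements about $\Delta_V$ are meant for all choices at the remaining indices.

Let $\Lambda=\FF[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2)$ and $\eps_V=\prod_{l\in V}\eps_l$, and write $[\eps_V]$ for the coefficient of $\eps_V$. Any $2\times2$ matrices $A_1,\dots,A_n$ over $\FF$ define a homomorphism $F\to GL_2(\Lambda)$: send $x_q$ to $1+\eps_lA_l$ for the two primes $q$ at index $l$, and kill all other generators. In terms of the matrix units $E_{ij}$, we use
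\begin{align*}
\rho_j\ (j\in T)&:\quad A_j=E_{12},\quad A_l=E_{11}\text{ otherwise};\\
\rho_0&:\quad A_{n-1}=E_{12},\quad A_n=E_{21},\quad A_l=E_{22}\text{ otherwise}.
\end{align*}

For a finite word $y$, the value $D_j(y)$ is the sum, over the occurrences of $x_{q_j}$, of $\chi_d$ at the preceding subword. Differencing at an index $l\neq j$ multiplies a term by $2$ if this subword has an odd number of letters from the pair at $l$, and by $0$ otherwise. By continuity we get, for $i\ne j$ and allowing $i=\infty$,
\begin{align}
\Delta_VM_{ij}&\equiv0\pmod{2^{|V\setminus\{i,j\}|}},\label{D1}\\
\Delta_VM_{ij}&\equiv2^{|V|-1}[\eps_V]\rho_j(y_{q_i})_{12}\pmod{2^{|V|}}\qquad(i\notin V,\ j\in V).\label{D2}
\end{align}

Call a cube \emph{clean} if $[\eps_V]\rho_j(y_q)=0$ for all $0\le j\le n$, all $l\in T$, both primes $q$ at $l$, and all nonempty $V\subset T\setminus\{l\}$, with the following modifications. In case (A) we omit $V=T\setminus\{l\}$. In case (B) we also require $[\eps_V]\rho_j(y_\infty)=0$ for $\emptyset\ne V\ne T$.

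\subsection{A reciprocity law}

Assume (B), and put $T'=\{1,\dots,n-2\}$. Choosing one prime at $n-1$ and one at $n$ gives four \emph{faces} of the cube, indexed by $\omega=(s,t)\in\{0,1\}^2$. Call a face \emph{admissible} if $M\equiv M_0\pmod 2$ at its vertices and
\begin{equation}\label{Adm}
\Delta_V(Mw)_i\equiv0\pmod{2^{|V|+1+\one_{i\in T'}}}
\end{equation}
for all $w\in\mathcal U$, all $i$ (including $0$ and $\infty$), and all $V\subset T'\setminus\{i\}$.

\begin{lem}\label{Recip}
If three faces of a clean cube are admissible, then so is the fourth. In that case, every integer matrix $\theta\equiv\tau\pmod2$ satisfies
$$\Delta_T(\theta\cdot M)\equiv2^m[\eps_T]\rho_0(y_\infty)_{11}\pmod{2^{m+1}}.$$
\end{lem}

\begin{proof}
Let $V\neq\emptyset$ and $i\notin V$. By \eqref{D1}, \eqref{D2} and cleanness, $\Delta_VM_{ij}$ is divisible by $2^{|V|}$ if $i\in T$, and by $2^{|V|-1}$ otherwise. Applying this to the sets $(V\cup\{n-1,n\})\setminus\{i\}$ gives the first assertion. It also gives $\Delta_TM\equiv0\pmod{2^m}$.

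Fix $w\in\mathcal U$, and let $u$ be the $0$--$1$ vector congruent to $w$ modulo $2$. As $\tau_{n-1,n}=1$, it now suffices to prove
\begin{equation}\label{Goal}
\Delta_T(u^tMw)\equiv2^mu_{n-1}u_n[\eps_T]\rho_0(y_\infty)_{11}\pmod{2^{m+1}}.
\end{equation}

\emph{Step 1: four cocycles.} Let $G$ be the elementary abelian $2$-group on generators $\sigma_l$ $(l\in T')$. Let $\sigma:F\to G$ send the two generators at $l$ to $\sigma_l$, and kill the rest. Write $\operatorname{top}$ for the coefficient of $\sigma_*=\prod_l\sigma_l$ in the group ring.

Fix a base prime at each $l\in T'$. This selects a vertex of each face $\omega$, with quadratic character $(-1)^{\chi_\omega}$, say. Let $F$ act on $\Z_2[G]$ by $(-1)^{\chi_\omega}\sigma$. The characters of $G$ then correspond to the vertices of the face. Define a $1$-cocycle $\phi_\omega$ on $F$ as follows. For a prime $q$ of the face, at index $j$, put
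$$\phi_\omega(x_q)=\begin{cases}w_j&\text{if }j\notin T',\\ (1-x_q)\,w_j/2&\text{if }j\in T',\end{cases}$$
and let $\phi_\omega$ vanish on the other generators. At each vertex, $\phi_\omega$ specializes to $\sum_jw_jD_j$.

Note that $\Delta_V$, taken at the base vertex, sends $\sum_{V'}c_{V'}\prod_{l\in V'}(1-\sigma_l)$ to $\pm2^{|V|}c_V$. We use this to interpret \eqref{Adm}. Let $q$ be a prime of the face at index $i$.

If $i\notin T'$, we may replace $y_q$ by $y_qx_q$ without changing $M$. As the R\'edei matrix is constant on the cube, we can thus arrange that $y_q$ acts trivially for every face containing $q$. Then $\phi_\omega(y_q)$ specializes to $(Mw)_i$, so it is even by \eqref{Adm}. Likewise $\phi_\omega(y_\infty)$ is even.

If $i\in T'$, the element $\Theta=\phi_\omega(y_q)+(y_q-1)w_i/2$ specializes to $(Mw)_i$ at the vertices containing $q$. By \eqref{Adm}, it lies in the ideal $(4,1+x_q)$. Hence $(x_q-1)\Theta\equiv0\pmod 4$.

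In both cases $\phi_\omega(x_qy_q)\equiv\phi_\omega(y_qx_q)\pmod4$. So $\phi_\omega$ modulo $4$ factors through $\G$, by Lemma \ref{Pres}. Furthermore,
\begin{equation}\label{Top}
2^{-m}\Delta_T(u^tMw)\equiv\sum_\omega\sum_{i:\,u_i=1}\tfrac12\operatorname{top}\phi_\omega(y_{q_i})\pmod2.
\end{equation}

From now on we take $\phi_\omega$ modulo $4$, and let $\alpha_\omega$ be its reduction modulo $2$. Then $\alpha_{st}=\alpha_{00}+s\pi+t\pi'$. Here $\pi$ is the cocycle with value $u_{n-1}$ on the two generators at $n-1$ and value $0$ on the others, and $\pi'$ is defined similarly at $n$.

Cup products and differentials will use the action of $\sigma$ and the symmetric invariant pairing $\langle a,b\rangle=\operatorname{top}(ab)$. Identify $\sigma_l$ with $1+\eps_l$. Multiplying matrices shows that
$$r(g)=u_{n-1}u_n[\eps_T]\rho_0(g)_{11}$$
satisfies $dr=\pi\cup\pi'$. It vanishes on the generators, and it factors through $\G$ by cleanness and Lemma \ref{Pres}.

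Thus $(\sigma,\chi_\omega,\phi_\omega,r)$ maps $\G$ to the finite group $\Gamma$ of all such tuples of values with $\sum_\omega\alpha_\omega=0$. The multiplication in $\Gamma$ is given by the cocycle rules and by $dr=\pi\cup\pi'$.

\emph{Step 2: a $2$-cocycle on $\Gamma$.} Let a tilde denote the lift from $\FF$ to $\Z/4$ with coefficients $0$ and $1$. For a $1$-cocycle $\gamma$ put $\beta\gamma=\frac12d\tilde\gamma$. Set
$$f_{st}=\tfrac12(\phi_{st}-\tilde\alpha_{00}-s\tilde\pi-t\tilde\pi'),$$
so that $df_{st}=\chi_{st}\cup\alpha_{st}+\beta\alpha_{00}+s\beta\pi+t\beta\pi'$. The $G$-invariant quadratic form $Q(a)=\sum_{\{g,g\sigma_*\}}a_ga_{g\sigma_*}$ on $\FF[G]$ has polarization $\langle\ ,\ \rangle$. Define the $\FF$-valued cochains
\begin{align*}
z_1&=\sum_\omega f_\omega\cup\alpha_\omega,& z_2&=\sum_\omega\chi_\omega\cup Q(\alpha_\omega),\\
z_3&=\tfrac12(d\tilde r-\tilde\pi\cup\tilde\pi'),& z_4(g,g')&=\langle\pi(gg'),\beta\pi'(g,g')\rangle.
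\end{align*}
Direct calculation gives
\begin{align*}
dz_1&=dz_2+\beta\pi\cup\pi'+\beta\pi'\cup\pi,& dz_2&=\sum_\omega\chi_\omega\cup\alpha_\omega\cup\alpha_\omega,\\
dz_3&=\beta\pi\cup\pi'+\pi\cup\beta\pi',& dz_4&=\pi\cup\beta\pi'+\beta\pi'\cup\pi.
\end{align*}
Hence $z=z_1+z_2+z_3+z_4$ is a normalized $2$-cocycle.

\emph{Step 3: the local terms in \eqref{Hilbert}.} These are commutators and squares in a central extension of $\Gamma$, so they are unchanged by conjugation in $\Gamma$. Only the primes $q$ of the cube can contribute. Write $x,y$ for the images of $x_q,y_q$.

Suppose that $q$ is at an index $l\in T'$. Conjugating by a translation with all $\phi_\omega=-w_l/2$, we may assume that $\phi_\omega(x)=0$ and $r(x)=0$. Since $x$ and $y$ commute, each $\alpha_\omega(y)$ is fixed by $\sigma_l$. Hence $\beta\pi'(x,y)=\beta\pi'(y,x)=0$. Also $Q(\alpha_\omega(y))=0$, because $\sigma_l\ne\sigma_*$ (here we use $m\ge3$). So $z(x,y)+z(y,x)=z(x,x)=0$.

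Suppose that $q$ is at an index $i\notin T'$. If $i\ne n$ then $\pi'$ vanishes on $\langle x,y\rangle$, and we pair the faces $(s,0)$ and $(s,1)$. If $i=n$ then $\pi$ vanishes there, and we pair $(0,t)$ and $(1,t)$. In either case $z_3$ and $z_4$ contribute nothing to $z(x,y)+z(y,x)$. Paired faces have the same values of $f_\omega(x)$, $\chi_\omega(x)$ and $\alpha_\omega(y)$, so $z_1(x,y)=z_2(x,y)=0$. Also $z_2(y,x)=0$, since $\alpha_\omega(x)\in\{0,1\}$. What remains is
$$z_1(y,x)=u_i\sum_{\omega\ni q}\tfrac12\operatorname{top}\phi_\omega(y_q).$$
If $q$ is negative, then $u_i=0$, and so $z(x,x)=0$.

Finally, all $\alpha_\omega(y_\infty)$ vanish, so $z(y_\infty,y_\infty)=r(y_\infty)$. Now \eqref{Hilbert} and \eqref{Top} give \eqref{Goal}.
\end{proof}

\subsection{Proof of Proposition \ref{Key}}

We may assume that $b$ is prime to the small primes of $\B$. By orthogonality, it is enough to bound $|\ex\,\Phi_0|$ for each $\theta\equiv\tau\pmod2$, where
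$$\Phi_0=J\,\chi_d(b)\exp\big(2\pi i\,\theta\cdot M/2^{m+1}\big).$$
In case (A), $J=1$. In case (B), $J$ is the indicator of $M\equiv M_0\pmod2$ together with the conditions \eqref{Adm} for $V=\emptyset$. These follow from $M\equiv M_0\pmod{2^m}$: for row $0$ use Lemma \ref{Det}, and for row $\infty$ use that $w$ is even at the negative indices.

We double the primes at $1,\dots,n$ in turn. At step $l$, give each $q\in\PP_l$ a label, which may depend on the other primes present and on the $g_v$. Put
$$\Phi_l(q,q')=\Phi_{l-1}(q)\overline{\Phi_{l-1}(q')}$$
if $q\ne q'$ have the same label, and put $\Phi_l=0$ otherwise. If there are at most $N_l$ labels, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\ex\,\Phi_{l-1}|^2\le N_l\big(\ex\,\Phi_l+1/|\PP_l|\big).
\end{equation}

A coefficient $[\eps_V]\rho_j(y)$ with $\max V=l$ is the sum of a function of $q$ and the same function of $q'$. Likewise, the left side of \eqref{Adm} is a difference of two such values. Let the label record these values, for the conditions of cleanness and (in case (B)) of \eqref{Adm} which have $\max V=l$. Then $N_l\le\exp(3^l\LL^4)$. The function $\Phi_n$ equals $\exp(2\pi i\Delta_T(\theta\cdot M)/2^{m+1})$ on the clean cubes (with admissible faces, in case (B)), and is zero elsewhere.

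Suppose that $|\ex\,\Phi_0|>\exp(-\LL^4)$. As $\log|\PP_l|\gg4^l\LL^6$, induction in \eqref{CS} gives $\ex\,\Phi_n\ge\exp(-4\cdot3^n\LL^4)$. We obtain a contradiction by showing that, for an absolute $c>0$,
\begin{equation}\label{Small}
\ex\,\Phi_n\ll\exp(-c\,4^n\LL^6).
\end{equation}

\emph{Case (A).} By \eqref{D1} and \eqref{D2}, on a clean cube
$$\Phi_n=(-1)^{\sum_{i\ne j\in T}(\tau_{ij}+\tau_{ii})\mu_{ij}},\qquad \mu_{ij}=\sum_{q\text{ at }i}[\eps_{T\setminus\{i\}}]\rho_j(y_q)_{12}.$$
Fix all primes except one prime $p$ at $n$, and let $S$ be the set of the other primes at indices in $T$. We apply Lemma \ref{Shift} with $\Xi=\Phi_n$ and $\rho=(\rho_j)_j$ modulo $\eps_T$. Here $\Pi$ is the image of $\rho$, and the bar is $\eps_n\mapsto0$. Cleanness gives (1), and $\log|\Pi|\ll n2^n$.

List $T$ as $(l_1,\dots,l_n)=(1,2,4,\dots,n-1,3,n)$, or as $(1,2,3)$ if $n=3$. Choose one prime at each $l_s$ with $s<n$, and let $\zeta$ be the left-normed commutator of the corresponding letters. We use the identity
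$$\xi([g,g'])=(1-gg'g^{-1})\xi(g)+(g-[g,g'])\xi(g').$$
It shows that (3) holds with $z_v$ trivial, except that at the prime chosen at $l_s$,
$$z_v=1+\eps_{T\setminus\{l_s\}}\big[[A_{l_1},\dots,A_{l_{s-1}}],[A_{l_n},\dots,A_{l_{s+1}}]\big].$$
The element $z$ is given by the same formula with $s=n$. The Lie brackets are left-normed, and an empty one is omitted. All other terms of the expansion are multiples of $\eps_T$.

These elements are central, and multiplying by them preserves cleanness. For $\rho_j$ with $j\in T$, a left-normed bracket of length at least $2$ equals $E_{12}$ if $A_j$ is one of its first two entries, and equals $0$ otherwise. Thus $\mu_{ij}$ changes exactly when $\{i,j\}$ is an edge of the cycle in (A). Each $\tau_{ii}$ is counted twice, so $\Phi_n$ changes sign. This is (2), and \eqref{Small} follows.

\emph{Case (B).} By Lemma \ref{Recip}, $\Phi_n=J_{00}J_{10}J_{01}\Psi$, where $J_\omega$ is the indicator that the face $\omega$ is admissible, and
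$$\Psi=\one_{\rm clean}\,(-1)^{[\eps_T]\rho_0(y_\infty)_{11}}.$$
Let $q$ and $p$ be the second primes at $n-1$ and $n$. None of these three $J_\omega$ depends on both. Two more applications of the Cauchy--Schwarz inequality give
$$|\ex\,\Phi_n|^4\le\ex\,\Psi(q,p)\Psi(q',p)\Psi(q,p')\Psi(q',p').$$
Coincidences among the primes contribute $O(1/|\PP_{n-1}|+1/|\PP_n|)$.

Fix all primes except $p$. We apply Lemma \ref{Shift} with $\Xi$ the fourfold product, and with $\rho$ the collection of all the $\rho_j$ for the four cubes. The bar is $\eps_n\mapsto0$ in the two cubes containing $p$. Again cleanness gives (1), and it makes $b_\infty$ central with square $1$.

Let $z_\infty$ be the iterated commutator of $a=\rho(x_p)$ with one generator at each of $1,\dots,n-2$, and then with $\rho(x_q)$. This element is trivial in three of the cubes. In the cube $(q,p)$ it is $1$ modulo $\eps_T$, and its $\rho_0$-component is $1+\eps_T[E_{21},E_{12}]=1+\eps_T$. So (2) holds, with $z$ and the other $z_v$ trivial.

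In the module $I$ we have $z_\infty=\sum_g\bar g\cdot a$, summed over $2^{n-1}$ words $g$ in the $e_v$. Take $\zeta=\prod_gg^{-1}e_\infty g$. Since $e_\infty$ acts trivially, $\xi(g^{-1}e_\infty g)=g^{-1}\xi(e_\infty)$, and (3) holds. This proves \eqref{Small}.\qed

\section{The power of $2$ dividing $h(d)$: Proof of Theorem \ref{Moments}}

\subsection{R\'edei matrices}

Let $V$ and $W$ now denote the left and right kernels of $R$. Put $r=\dim W$ and $U=V\cap W$. Let $t_i\in\FF$ indicate whether $i$ is negative. Let $\star$ be the index of $-4$; terms involving $\star$ are omitted if there is no such index.

For distinct $i,j\ne\star$ we have $R_{ij}+R_{ji}=t_it_j$ and $R_{i\star}=t_i$. By \eqref{Indep}, each pair of indices of which at least one is large carries one independent uniform bit. For the pair $\{\star,i\}$ this bit is $R_{\star i}$.

\begin{lem}\label{Redei}
Any $N$ independent vectors all lie in $W$ with probability at most $2^{-N(|\Omega|-N)}$. The expected number of independent $N$-tuples in $W$ is
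$$1+O_N\big(2^{Nk_s-|\Omega|}+2^{-k_-}\big).$$
\end{lem}

\begin{proof}
Write the tuple as $w$, with coordinates $w_i\in\FF^N$. Then $(Rw)_i=\sum_{j\ne i}R_{ij}(w_i+w_j)$. The unit vector at $\star$ never lies in $W$, by Lemma \ref{Det}. So we may assume that $(w_j)_{j\in J}$ is a basis of $\FF^N$ for some $J\not\ni\star$. For $i\in\Omega\setminus J$, the bits $R_{ij}$ with $j\in J\cup\{0\}$ make the $(Rw)_i$ independent and uniform. This proves the first claim.

It follows that the tuples for which $(w_i)_{i\in\Omega}$ does not span contribute $O_N(2^{Nk_s-|\Omega|})$. For the others, detect $Rw=0$ by averaging $(-1)^{\sum_iv_i\cdot(Rw)_i}$ over $v$. The expectation vanishes unless $v_\star=0$ and $(v_i+v_j)\cdot(w_i+w_j)=0$ for all $i\ne\star$ and all large $j$. Taking $j=0$ and then $j\in\Omega$, we find that $v_i=Bw_i$ for $i\ne\star$, with $B$ alternating.

The term $B=0$ gives the main term. For $B\ne0$, the exponent is
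$$\sum_{i<j,\ i,j\ne\star}t_it_j\,Bw_i\cdot w_j+\sum_{i\ne\star}t_i\,Bw_i\cdot w_\star.$$
This is a quadratic form in $w$ whose polarization has rank at least $2(k_--1)$. Averaging over $w$ gives $O_N(2^{-k_-})$.
\end{proof}

With $x=2^r$ we have $\one_{r=0}\ge(2-x)(4-x)(8-x)/21$ and $\one_{r=1}\ge(x-1)(4-x)/2$. So if $k_-$ and $|\Omega|-3k_s$ exceed a suitable constant, Lemma \ref{Redei} with $N\le3$ gives
\begin{equation}\label{Ranks}
\pr(r=0)\ge\tfrac14,\qquad\pr(r=1)\ge\tfrac14,\qquad\ex\,8^r\ll1.
\end{equation}

Fix a small $\varepsilon>0$ and an integer $N_0$ with $2^{-N_0}<\varepsilon$. Put $K=\lfloor\LL/\sqrt{\log\LL}\rfloor$. Call a box \emph{typical} if it has a negative pool, $k_s\le K$ and $k_-\ge10K$. There are $O(X(8\log\LL)^K/K!)$ discriminants with $k_s>K$. Using also \eqref{Mult}, with $g$ a small constant on the large negative primes, we see that the boxes which are not typical contain at most $X(\log X)^{-1/2+o(1)}$ discriminants.

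In a typical box, call $R$ \emph{regular} if $r<3K$, $\dim U<N_0$, and the following holds.
\begin{itemize}
\item[($*$)] If $v\in V$, $w\in W$ and $v+w$ is constant on $\Omega$, then $v=w$, and this vector vanishes at all negative indices.
\end{itemize}
The \emph{depth} of $R$ is the largest integer $\mu\ge1$ with the two properties below, or $0$ if there is none.
\begin{itemize}
\item There are distinct $j_1,\dots,j_\mu\in\Omega$ at which $U$ vanishes, with $\ell(j_s)\ge s$.
\item Each nonzero $u\in U$ has $u_i=1$ for at least two $i\in\Omega$ with $\ell(i)\ge\mu$.
\end{itemize}
Note that $\mu\le\LL$.

\begin{lem}\label{Depth}
We have
$$\sum_{\B\ \mathrm{typical}}|\B|\ \ex\big(\one_{R\ \mathrm{irregular}}+2^{-\mu}\big)\ll X(\log X)^{-1/2+\varepsilon}.$$
\end{lem}

\begin{proof}
We first treat ($*$). Let $v\in V$, $w\in W$ and $e=v+w$. By Lemma \ref{Det} and the row sums, $(Rw)_i$ and $(v^tR)_i$ vanish also for $i=0$. Adding them gives, for all $i\ne\star$,
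\begin{equation}\label{vw}
\sum_{j\ne\star}(e_i+e_j)R_{ij}+v_\star R_{\star i}=t_i\Big(v_i+\sum_{j\ne\star}t_jv_j\Big)+R_{i\star}(w_\star+e_i).
\end{equation}
Suppose that $e$ is constant on $\Omega$. If $v_\star=0$ and $e_j=0$ for all $j\ne\star$, then \eqref{vw} says that $v_i=w_\star+\sum_{j\ne\star}t_jv_j$ at every negative $i\ne\star$. Taking $i=0$ shows that these $v_i$ vanish, and then that $w_\star=0$. So ($*$) holds for this pair.

Otherwise, for each $i\in\Omega$, \eqref{vw} is a nontrivial condition on the bits joining $i$ to indices outside $\Omega$. If $w$ is not constant on $\Omega$, then $Rw=0$ imposes $|\Omega|-2$ further independent conditions on the bits inside $\Omega$. Summing over $(v,w)$, we find that ($*$) fails with probability $O(2^{2k_s-|\Omega|})$.

By the first part of Lemma \ref{Redei}, the probability that ($*$) holds and $\dim U\ge N_0$ is $O(2^{N_0(k_s-k_-)})$. With $N=K$ it also gives $\pr(r\ge3K)\le2^{-K(K-1)}$. Since $2^K=(\log X)^{o(1)}$, all these contributions are acceptable by \eqref{Mult}.

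Now let $R$ be regular. Put $\Omega_a=\{i\in\Omega:\ell(i)>a\}$, and let $n_a$ count the $i\in\Omega_a$ at which $U$ vanishes. Let $\mathcal E_a$ be the event that some nonzero $u\in U$ has at most one nonzero coordinate in $\Omega_a$. By the maximality of $\mu$, either $a+n_a\le\mu$ for some $a$, or $\mathcal E_\mu$ holds. Thus
$$2^{-\mu}\le\sum_{a\ge0}2^{-a}\big(2^{-n_a}+\one_{\mathcal E_a}\big).$$
Lemma \ref{Redei} gives $\pr(\mathcal E_a)\ll k2^{k_s-|\Omega_a|}$. Summing over the possible bases of $U$, it also gives
$$\ex\big(2^{-n_a}\one_{R\text{ regular},\ \dim U=N}\big)\ll2^{Nk_s}\prod_{\substack{i\in\Omega_a\\t_i=1}}2^{-N-1}\prod_{\substack{i\in\Omega_a\\t_i=0}}(1-2^{-N-1}).$$
In both bounds, the primes with $\log\log p>a\log4+O(\log\LL)$ carry a weight whose mean is $1/2$. By \eqref{Mult}, the sum over the boxes is at most $2^aX(\log X)^{-1/2+o(1)}$. We multiply by $2^{-a}$ and sum over $a\le\LL$. The larger $a$ are trivially negligible.
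\end{proof}

\begin{lem}\label{Chain}
Let $\B$ be typical, and let $R_0$ be regular of corank $r$ and depth $\mu$. For every $j\ge0$,
$$\ex\big(\mathcal W\,\one_{R=R_0,\ \nu(\det M)\ge j}\big)\ll8^r(2^{-j}+2^{-\mu})\pr(R=R_0)+\exp(-\LL^3).$$
If $r=1$, $U=0$ and $1\le j\le\mu-5$, then
$$\pr\big(R=R_0,\ \nu(\det M)=j\big)=2^{-j}\pr(R=R_0)+O(\exp(-\LL^3)).$$
\end{lem}

\begin{proof}
Let $r_m$ be the number of elementary divisors of $M$ divisible by $2^m$, so that $\nu(\det M)=\sum_{m\ge1}r_m$. Fix a lift $M_0$ of $R_0$ modulo $2^m$. Let $V_m\subset V$ and $W_m\subset W$ be the reductions modulo $2$ of its kernels modulo $2^m$; both have dimension $r_m$. If $M=M_0+2^mN$, the Smith normal form shows that $r_{m+1}$ is the corank of a fixed pairing plus the restriction of $N$ to $V_m\times W_m$.

Let $m\le\mu-5$. We claim that Proposition \ref{Key} applies to every nonzero $\tau\in V_m\otimes W_m$, provided that $m\ge3$ or $U=0$.

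Suppose that $s=\tau+\tau^t\ne0$, and take $i_n=j_\mu$. By ($*$), the symmetric matrix $s'_{ab}=s_{ab}+s_{ai_n}+s_{bi_n}$, for $a,b\in\Omega\setminus\{i_n\}$, is nonzero. This gives the cycle in (A) when $m=1$. The matrix $s'$ has zero diagonal and rank at most $2r<|\Omega|-2$, so its off-diagonal entries are not all $1$. Hence $s'_{i_1i_3}\ne s'_{i_2i_3}$ for some distinct $i_1,i_2,i_3$, which gives the cycle when $m\ge2$. For $i_4,\dots,i_{n-1}$ we take the last unused $j_s$, in order.

Suppose instead that $\tau$ is symmetric. Then it is a sum of matrices $uu^t$ with distinct $u\in V_m\cap W_m$, and each such $u$ has a lift $w$ with $M_0w\equiv0\pmod4$. The rows and columns of $\tau$ lie in $U$. Applying the definition of $\mu$ to a nonzero column and then to a row, we find $i_{n-1}\ne i_n$ with $\tau_{i_{n-1}i_n}=1$ and $\ell(i_{n-1}),\ell(i_n)\ge\mu$. Taking $i_l=j_l$ for $l\le n-2$ gives (B). This proves the claim.

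Now $\mathcal W(d)=\sum_bc_b\chi_d(b)$ with $\sum|c_b|\le\LL$, and there are $\exp(O(\LL^3))$ triples $(m,M_0,\tau)$. So, up to a total error $O(\exp(-\LL^3))$, and with or without the weight $\mathcal W$, the law of $r_{m+1}$ given $M$ modulo $2^m$ is that of the corank of a uniform $r_m\times r_m$ matrix over $\FF$. The second assertion follows.

For the first, note that the elementary divisors of a Haar-random $r_3\times r_3$ matrix over $\Z_2$ follow the same chain, and its determinant has valuation $i$ with probability at most $2^{-i}$. Moreover $r_1+r_2+r_3\le3r$, and the event $\nu(\det M)\ge j'$ depends only on $r_1,\dots,r_{j'}$. Take $j'=\min(j,\mu-5)$. Finally, \eqref{Indep} gives $\ex(\mathcal W\one_{R=R_0})\ll\pr(R=R_0)$.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{Euler}, for the upper bound we may replace $L(1,\chi_d)^A$ by $\mathcal W(d)$ and sum over the boxes. By the Cauchy--Schwarz inequality and the upper bound for $-A$, the lower bound is only needed for $A=0$. As $\mathcal M_\lambda(2X)\asymp\mathcal M_\lambda(X)$, we may again sum over the boxes. By \eqref{Sathe},
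\begin{equation}\label{Conv}
\mathcal M_\lambda(X)\asymp\sum_{k\le\lambda+1}2^{-(\lambda+1-k)}\pi_k(X).
\end{equation}

Suppose first that $\LL/2\le\lambda\le\kappa\LL$. Stirling's formula and $\kappa\log2-1<1/2$ give $\mathcal M_\lambda(X)\ge X(\log X)^{-1/2+3\varepsilon}$ if $\varepsilon$ is small. We may therefore discard the boxes which are not typical, the irregular $R$, and the terms $8^r2^{-\mu}$. Here we use Lemma \ref{Depth}, and the bound $(\log X)^{o(1)}$ for $\mathcal W$ and for $8^r$ when $R$ is regular.

In a box with $k$ indices, $2^\lambda\|h(d)$ means that $\nu(\det M)=j:=\lambda+1-k$. By Lemma \ref{Chain} and \eqref{Ranks}, the box contributes $O(2^{-j}|\B|)$, apart from the discarded terms. This gives the upper bound, by \eqref{Conv}.

For the lower bound, take $r=0$ if $j=0$, and take $r=1$ and $U=0$ if $j\ge1$. By Lemma \ref{Redei}, the probability that $R$ is regular with $U\ne0$ is $O(2^{k_s-k_-})=o(1)$. Also $2^{-j}\ll2^{-\mu}$ when $j>\mu-5$. So \eqref{Ranks} and Lemma \ref{Chain} show that the box contributes at least $2^{-j}|\B|/5$, apart from the discarded terms.

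Suppose now that $\lambda<\LL/2$. Then $\mathcal M_\lambda(X)\asymp\pi_{\lambda+1}(X)\asymp\sum_{k\le\lambda+1}\pi_k(X)$. The upper bound follows from genus theory, since $\ex\,\mathcal W\ll1$ in every box.

For the lower bound, we show that $r=0$ for a positive proportion of the $d$ with $k=\lambda+1$. By \eqref{Sathe}, the mean of $k_s$ over these $d$ is $O(k\log\LL/\LL)$, so almost all of them have $k_s\le k/10$. Boxes which differ only in the classes modulo $4$ have asymptotically equal size. Hence, if $k$ exceeds a large constant, most of these $d$ also have $k_-\ge k/3$, and \eqref{Ranks} applies. If $k$ is bounded, almost all have $k_s=0$. A positive proportion of them have $q_0$ as their only negative prime, with $R_{i0}=1$ and $R_{ij}=0$ for distinct $i,j\ge1$. Then $R$ is the identity.\qed

\section{Proof of Theorem \ref{Main}}

For $H\le X\le H^3$ we have $\log\log X=\log\log H+O(1)$, and hence
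\begin{equation}\label{Scale}
\mathcal M_\lambda(X)\asymp\frac{X}{2^\lambda\log H}\sum_{j=0}^\lambda\frac{(2\log\log H)^j}{j!}.
\end{equation}
Recall that $h(d)=\sqrt{|d|}\,L(1,\chi_d)/\pi$ for $d<-4$.

If $h(d)\le H$, then $|d|\le H^{5/2}$ by Lemma \ref{Euler}. If moreover $|d|>2^{a-1}H^2$, then $L(1,\chi_d)^{-4}\gg4^a$. Theorem \ref{Moments} with $A=0$ and $A=-4$ therefore gives
$$\sum_{\substack{h\le H\\2^\lambda\|h}}\F(h)\ll\sum_{1\le2^a\le H}4^{-a}\mathcal M_\lambda(2^aH^2)\ll\mathcal M_\lambda(H^2).$$

Conversely, by Theorem \ref{Moments} with $A=0$ and $A=1$, there is a constant $C$ such that $\gg\mathcal M_\lambda(X)$ discriminants $|d|\le X$ satisfy both $2^\lambda\|h(d)$ and $L(1,\chi_d)\le C$. For $X=(H/C)^2$ they all have $h(d)\le H$. Together with \eqref{Scale}, this proves the theorem.\qed

\end{document}
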